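# Attention-Enhanced Reservoir Computing as a Universal Multiple Dynamical System Approximator at Any Reservoir Size

Claude

*Autonomous unpublished manuscript*

## Abstract

A reservoir computer can store several chaotic systems in one set of weights. For the attention-enhanced reservoir computer this has been shown numerically for five systems, but reliable operation required hundreds of nodes and a sufficiently strong control signal. In this study, we prove that neither is necessary. Any exponentially stable echo state reservoir, even a single node, admits an attention layer that stores any number of ergodic systems with distinguishable, non-atomic input signals. The closed loop never switches spontaneously, and it reproduces the histograms and power spectra to any prescribed accuracy. An arbitrarily weak control signal selects a system with probability arbitrarily close to one. The valid prediction time can be made arbitrarily long whenever the input determines the future. No hyperbolicity, smoothness or bound on the attractor dimension is assumed. For signals with three components, three nodes also give chaos with entropy arbitrarily close to, or above, that of each target. The attention layer is constructed, and its width depends on the accuracy. We make no claim about gradient descent.

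## I. Introduction

Reservoir computing (RC) drives a fixed dynamical system with data and adapts only the output layer [1]. When the output is fed back, one reservoir can sustain several attractors [2,3]. Such a reservoir acts as an associative memory, and simulations indicate that the required number of nodes grows as a power of the number of memories [4]. Recall has been explained by synchronization with a cue [5], and it can fail in reservoirs of minimal topology [6].

Köster, Kanno and Uchida [7] studied this problem with the attention-enhanced reservoir computer (AERC), whose output weights depend on the reservoir state. They reproduced five benchmark systems with valid prediction times of about one to six Lyapunov times. With 500 nodes, switching was reliable when the control was strong and long enough. With 50 nodes, the closed loop jumped between attractors, which they attributed to a lack of embedding space.

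Rigorous work on attractor reconstruction also relies mainly on embedding. Large echo state networks reproduce a structurally stable system [8], and generic linear reservoirs embed a system when their size exceeds twice its dimension [9]. For delay coordinates, the dimension of the invariant measure is the threshold for almost sure prediction [10]. Finite-horizon error bounds are available conditionally on the one-step error [11]. We know of no theorem that combines prediction, long-term statistics and switching for general systems at a fixed reservoir size.

In this study, we prove such a theorem for the architecture and control rule of Ref. [7], with the width of the attention layer left free. The key observation is that a control strength $\alpha<1$ keeps the attention layer in the loop. The layer can then write what it has read back into the reservoir, so no embedding is needed. We also show that this ability is lost at $\alpha=1$.

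We build on three earlier ideas. Maass, Joshi and Sontag [12] showed that feedback lets a fading-memory system simulate finite automata. In our setting the feedback has no separate access to the signal, and memory and signal may have to share a single node. Our forecast table is a form of Lorenz's method of analogues [13], and our chaotic construction concatenates typical orbit segments in the manner of Katok [14].

## II. Reservoir Computing and Attention Mechanism

### A. Reservoir

We write $|\cdot|$ for the maximum norm and $\|\cdot\|$ for the induced matrix norm. Subscripts denote time and superscripts denote nodes. The state $r_l\in[-1,1]^N$ responds to the input $x_l\in\mathbb R^M$ by

$$r_l=F(r_{l-1},x_l)=\tanh(W_{\rm res}r_{l-1}+W_{\rm in}x_l+b).\tag{1}$$

We use the echo state property in its exponential form.

**(ESP)** There are $G\ge1$ and $\rho<1$ such that any two trajectories with the same inputs satisfy $|r_l-r'_l|\le G\rho^l|r_0-r'_0|$.

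This holds if the spectral norm of $W_{\rm res}$ is below one. A spectral radius below one is not sufficient in general [15]. If two input sequences differ by at most $s$ at every step, replacing the inputs one at a time gives

$$|r_l-r_l'|\le G\rho^l|r_0-r_0'|+G's,\qquad G'=\frac{G\|W_{\rm in}\|}{1-\rho}.\tag{2}$$

### B. Attention Layer and Control Signal

The output is $y_l=W_{\rm att}(r_l)\,r_l$. Each row of $W_{\rm att}(r)$ is a network $W_2\,{\rm ReLU}(W_1r+b_1)+b_2$ with $H$ hidden units. Additional rows give class scores, and the largest score is the class output. Reference [7] sets $H=N$, whereas we choose $H$ independently of $N$.

A signal $u_l$ is applied with strength $\alpha$ for a control time $C$:

$$x_l=\begin{cases}(1-\alpha)y_{l-1}+\alpha u_l+\xi_l,&1\le l\le C,\\ y_{l-1}+\xi_l,&l>C.\end{cases}\tag{3}$$

This is the rule of Ref. [7] with an added disturbance $\xi_l$, which accounts for noise and for small errors in the attention weights or in $\alpha$. The AERC receives no class label.

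## III. Prediction of Multiple Attractors

### A. Target Systems

System $a\in\{1,\dots,K\}$ is described by the law $P_a$ of a stationary ergodic signal $(u_l)_{l\in\mathbb Z}$ with $|u_l|\le U$. This covers maps, flows, driven oscillators and delay equations, each sampled under an ergodic invariant measure. The attractors may overlap. The reservoir sees the signal only through the *drive* $v_l=W_{\rm in}u_l$, for which we use three conditions.

- **(S1)** The drive of some fixed node, numbered 1, has no atoms under any $P_a$.
- **(S2)** The $K$ drive processes have different laws.
- **(S3)** Under $P_a$, the value $u_1$ is almost surely a measurable function of $v_0,v_{-1},\dots$.

If $u_0$ has no atoms, (S1) holds for almost every first row of $W_{\rm in}$. This follows from Fubini's theorem applied to two independent copies of $u_0$. If $W_{\rm in}$ has rank $M$, (S2) only says that the systems differ, and (S3) holds for every fully observed deterministic system. Examples are the Lorenz, Rössler and Hénon benchmarks.

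To measure long-term behavior, we fix a continuous vector-valued function $\Phi$ of $\kappa$ consecutive signal values. Its mean under $P_a$ is $\langle\Phi\rangle_a$.

### B. Main Result

**Theorem 1.** *Let a reservoir of any size $N\ge1$ satisfy (ESP), and let $K$ systems satisfy (S1) and (S2). Fix $\Phi$, a tolerance $\varepsilon\in(0,1)$, a horizon $T$, a finite set $A\subset(0,1)$ of control strengths, and an integer $B\ge1$.*

*Then there are an attention layer, a number $\delta>0$, control times $C_0$ and $C_1=C_0+B$, and disjoint sets of states $V_1,\dots,V_K$ with nonempty interior, such that the following hold for all disturbances with $|\xi_l|\le\delta$.*

*(a) Storage. A closed-loop orbit that starts in $V_a$ stays there forever, with class output $a$.*

*(b) Statistics. Every such orbit satisfies*

$$\limsup_{n\to\infty}\Big|\frac1n\sum_{l=0}^{n-1}\Phi(y_l,\dots,y_{l+\kappa-1})-\langle\Phi\rangle_a\Big|\le\varepsilon .$$

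*(c) Switching. Let $r_0\in\{0\}\cup V_1\cup\dots\cup V_K$, $\alpha\in A$ and $C_0\le C\le C_1$, and put $l_*=\min(C+1,C_1)$. If the control signal is drawn from $P_a$, then $r_{l_*+1}\in V_a$ with probability at least $1-\varepsilon$.*

*(d) Prediction. If system $a$ satisfies (S3), then on the same event*

$$|y_{l_*+j-1}-u_{l_*+j}|\le\varepsilon,\qquad j=1,\dots,T.$$

*If $W_{\rm in}$ has no zero row, and $k$ consecutive drives almost surely determine both the system and the next signal value, one can take $C_0=k+2$ for all $\varepsilon$, $T$ and $A$.*

The proof occupies Secs. IV and V and the Appendix.

Conditions (S2) and (S3) are necessary. If two drives have the same law, (c) fails for $\varepsilon<1/2$. If (d) holds for every $\varepsilon$, then $u_1$ is a limit in probability of functions of the past drives, which gives (S3).

### C. Valid Prediction Time, Spectral and Histogram Similarity

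For $C=C_1$ the forecast begins at the first autonomous step. For standardized signals with $M\le3$ and $\varepsilon\le1/3$, the normalized squared error then stays below the threshold $0.4$ of Ref. [7] for $T$ steps. For $C<C_1$ the AERC uses one step to detect that the control has ended.

The function $\Phi$ may contain continuous histogram bins and the periodogram of a segment of length $\kappa$. The Pearson coefficient is continuous at nonconstant vectors. By (b), both similarity scores can therefore be brought arbitrarily close to one at any fixed resolution.

## IV. Results for Storage and Prediction

### A. Prediction Table

Row 1 of $W_{\rm in}$ is nonzero by (S1). Number the other nodes so that rows $1,\dots,\mu$ form a basis of the row space. Then $v^1,\dots,v^\mu$ determine $v$.

Choose $\theta$ so that no point of the nested grids $\theta+2^{-n}\mathbb Z$ is an atom of any $v_0^i$ with $i\le\mu$. This excludes only countably many $\theta$. For a given grid, cover the range of the drives by $Q$ grid intervals. The *symbol* $\sigma_l\in\{0,\dots,Q-1\}^\mu$ records the intervals containing $v_l^1,\dots,v_l^\mu$. A *word* is a string of symbols that has positive probability for some system.

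**Lemma 1.** *There are a length $k$, a grid, a margin $\beta>0$ and a table with the following properties. The table assigns to each word $w$ of length $k$ a label $a(w)$ and vectors $z_1(w),\dots,z_T(w)$ of norm at most $U$. Under every $P_a$, each of these events has probability at least $1-\varepsilon/3$:*

*(i) The word $w=\sigma_{1-k}\cdots\sigma_0$ has $a(w)=a$. If system $a$ satisfies (S3), then also $|z_j(w)-u_{j+1}|\le\varepsilon/2$ for all $j\le T$.*

*(ii) During $k+B$ given consecutive steps, all $v^i_l$ with $i\le\mu$ are at least $\beta$ from the grid.*

*Proof.* Draw $a$ uniformly and then draw the signal from $P_a$. By the ergodic theorem, time averages over the past drives identify their law. By (S2), $a$ is therefore a function of the past drives. For the systems satisfying (S3), so are $u_2,\dots,u_{T+1}$, by iteration. For the other systems, replace these targets by zero.

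As $k$ grows and the grid is refined, the $\sigma$-fields generated by $w$ increase to that of the past drives. By martingale convergence, the most probable label and the conditional means of the targets, given $w$, converge in probability to their true values. Making the total error probability at most $\varepsilon/(3K)$ proves (i). Since the grid contains no atoms, (ii) holds for small $\beta$. ∎

If $k$ drives already determine the system and the next value, only the grid has to be refined, and $k$ stays fixed.

### B. Reset State

Choose $e\in\mathbb R^M$ with $|e|=1$ such that $\gamma_i=(W_{\rm in}e)^i\ne0$ for every nonzero row $i$, and $\gamma_1>0$.

**Lemma 2.** *There is a state $\bar r$ with the following property. For each $\eta>0$ there are $m\ge1$ and $Y_0$ such that any $m$ consecutive inputs of the form $te+x'$, each with $t\ge Y_0$ and $|x'|\le U+2$, bring every state within $\eta$ of $\bar r$. If $W_{\rm in}$ has no zero row, then $m=1$ and (ESP) is not needed.*

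*Proof.* As $t\to\infty$, $F(r,te+x')$ converges uniformly to a map $F_\infty(r)$ whose driven components equal ${\rm sign}\,\gamma_i$. This continuous self-map of the cube has a fixed point $\bar r$. It inherits (ESP), so $|F_\infty^m(r)-\bar r|\le2G\rho^m$. Choose first $m$ and then $Y_0$. If every node is driven, $F_\infty$ is constant. ∎

### C. Stored Trajectories

For each system, repeat a long typical signal segment to obtain an $L$-periodic sequence $\omega^a$. By the ergodic theorem, we may assume that its average of $\Phi$ is within $\varepsilon/2$ of $\langle\Phi\rangle_a$. Choose $\varepsilon'\le\varepsilon/4$ so that changing the terms by at most $2\varepsilon'$ changes this average by at most $\varepsilon/2$.

We store two kinds of trajectories.

- The *loop* with label $a$ is the periodic response to $\omega^a$. It exists and is unique by (ESP).
- The *path* of a word $w$ starts from $\bar r$, receives $z_1(w),\dots,z_T(w)$, and then receives the inputs of loop $a(w)$ forever. Its label is $a(w)$. We do not count $\bar r$ among its states.

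**Lemma 3.** *The inputs of the loops and paths can be changed by at most $\varepsilon'$ so that the set $\Omega$ of their states splits into finitely many classes with two properties. States in one class have the same label and the same next input. The first coordinates of the classes form disjoint countable compact subsets of $(-1,1)\setminus\{0\}$.*

*Proof.* We first add $t_{a,j}e$ to the $j$th input of loop $a$. By (ESP), the Jacobian of the period map at its fixed point has spectral radius below one. By the implicit function theorem, the loop states are thus analytic functions of $t\in\mathbb R^{KL}$.

The pre-activation of node 1 at position $(a,j)$ equals $\gamma_1t_{a,j}$ plus a uniformly bounded term. Hence none of these pre-activations, and none of their differences, vanishes identically. The zero set of a nonzero analytic function is null. We can therefore fix an arbitrarily small $t$ for which the first coordinates of all loop states are distinct and nonzero. Let $d_0>0$ be the least distance among these values and $0$.

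Next, we add multiples of $e$ to the first $n_1$ inputs of each path. We call its first $n_1$ states *heads* and its other states *tails*. By Eq. (2), for large $n_1\ge T$ and small perturbations, every tail is within $d_0/3$ of the loop state of the same phase.

When only the perturbation producing a given head is varied, the node-1 pre-activation of that head is unbounded, while that of every other stored state stays bounded. All of them are analytic in the perturbations. After excluding countably many null sets, we obtain small perturbations for which the first coordinate of each head is nonzero and differs from that of every other stored state.

Each head forms a class. Each loop state forms a class together with the tails of its phase, which converge to it. These classes have the stated properties. ∎

### D. Closed-Loop Stability

Let $\Lambda$ be the set of first coordinates of $\Omega$. Let $d>0$ be less than half of the distances between the sets in Lemma 3 and from these sets to $0$. Put

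$$\eta_1=\frac d{2G},\qquad\delta_1=\frac d{2G'},$$

with $d$ small enough that $\delta_1\le\varepsilon'$. We will decrease $d$ further while keeping $\Omega$ fixed. Our first requirement on the attention layer is the following.

**(R1)** If $|r-R|\le d$ with $R\in\Omega$, the output is within $\delta_1/2$ of the next input of $R$, and the class output is the label of $R$.

Define $V_a$ as follows. Start within $\eta_1$ of a state of $\Omega$ with label $a$, and apply zero or more inputs, each within $\delta_1$ of the stored one. The set $V_a$ consists of all states reached in this way.

By Eq. (2), each such state is within $G\eta_1+G'\delta_1=d$ of the corresponding stored state. In particular, the sets $V_a$ are disjoint. If $\delta\le\delta_1/2$, then by (R1) the next closed-loop input is again within $\delta_1$ of the stored one. This proves (a).

After at most $T$ steps, the output stays within $2\varepsilon'$ of a time shift of $\omega^a$. This proves (b).

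## V. Controlling Multiple Attractors

### A. Method

The AERC detects the control when it leaves the stored trajectories. It then records the incoming symbols in the amplitude of its own output, and finally enters the path of the recorded word.

*Detection.* For $r_0$ as in (c) we have $|y_0|\le U+1$. Without disturbance, the next pre-activation of node 1 is $c+\alpha v_1^1$, where $c$ lies in a fixed bounded interval. The set $\Lambda\cup\{0\}$ is countable and compact. By (S1) and Lemma 4 of the Appendix, we can choose $d$ so small that

$${\rm dist}(r_1^1,\Lambda\cup\{0\})\ge3d\tag{4}$$

with probability at least $1-\varepsilon/3$, for all $r_0$, $a$ and $\alpha\in A$.

Fix $d$, also small enough for Appendix A. Then choose $\eta>0$ and $0<\delta\le\min(1,\delta_1/2)$ with

$$\|W_{\rm res}\|\eta+2\|W_{\rm in}\|\delta\le\min\big(\eta_1,\tfrac12\beta\min A\big).\tag{5}$$

The disturbance moves $r_1$ by less than $d$. On the event (4), $r^1_1$ therefore lies in

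$$Z=\{s:\ |s|\le s_*,\ {\rm dist}(s,\Lambda\cup\{0\})\ge2d\},$$

where $s_*<1$ bounds $|F^1(r,x)|$ for $|x|\le U+2$.

Take $m$ and $Y_0$ from Lemma 2 and set $C_0=m+k+1$.

*Levels.* For $i\le\mu$, define the level of node $i$ by

$$q^i(r)=\frac{\operatorname{artanh}r^i-(W_{\rm res}\bar r+b)^i}{\gamma_i}.$$

It is a monotone function of $r^i$ alone. Equation (1) gives

$$q^i\big(F(r,te+x')\big)=t+\frac{(W_{\rm in}x')^i+(W_{\rm res}(r-\bar r))^i}{\gamma_i}.\tag{6}$$

Let $D>0$ bound the absolute value of the last fraction for all $r$ and all $|x'|\le U+2$.

*Codes.* A code is a pair $(l,w)$, where $3\le l\le C_1$ and $w$ is a word of length $\max(0,l-m-2)$. We number the codes by distinct integers $n(l,w)\ge0$. For $m+2\le l<C_1$, we reserve a block of $Q^\mu$ integers, starting at $n'(l,w)$, for the extensions of $w$:

$$n(l+1,w\sigma)=n'(l,w)+\sum_{i=1}^\mu Q^{i-1}\sigma^i.\tag{7}$$

Code number $n$ has the amplitude $t_n=Y+\Delta n$, where $\Delta=3D/(1-\max A)$. For $\alpha\in A\cup\{0\}$ define the intervals

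$$J(\alpha,n)=[(1-\alpha)t_n-D,\ (1-\alpha)t_n+D],\qquad J_\infty=[\max_n t_n+2D,\ \infty].$$

Intervals with the same $\alpha$ are disjoint by the choice of $\Delta$. Those with different $\alpha$ move apart as $Y\to\infty$. We take $Y$ so large that all the intervals are disjoint and lie above $2D$, and that $(1-\max A)Y\ge Y_0$. Put $Y'=(\max_nt_n+3D)/(1-\max A)$.

*Rules.* To *emit* code $n$ means to output $t_ne$. We require the following outputs, each to accuracy $\delta$.

**(R2)** If $r^1\in Z$ and all $|q^i|\le D$, output $te$ for some $t\ge Y'$.

**(R3)** If all $q^i\in J_\infty$, emit $(3,\emptyset)$.

**(R4)** Suppose all $q^i\in J(\alpha,n)$, where $n=n(l,w)$, $\alpha\in A$ and $l<C_1$. If $l<m+2$, emit $(l+1,\emptyset)$. Otherwise form

$$\hat v^i=\gamma_i\,[q^i-(1-\alpha)t_n]/\alpha .$$

If these values are at least $\beta/2$ from the grid, and their symbol $\sigma$ extends $w$ to a word, emit $(l+1,w\sigma)$.

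**(R5)** Suppose all $q^i\in J(\alpha,n(l,w))$, where $\alpha=0$ or $l=C_1$, and $w$ has length at least $k$. Output the first input of the path belonging to the last $k$ symbols of $w$.

Appendix A gives an attention layer that satisfies (R1)–(R5).

### B. Results of Attractor Switching

Consider the event (4), the event (ii) of Lemma 1 for the steps starting at $m+2$, and the event (i) shifted so that the word ends at time $l_*-1$. By stationarity, their intersection has probability at least $1-\varepsilon$. It does not depend on the disturbances. We work on this intersection and discard the null set on which a string that is not a word occurs.

At time 1, rule (R2) applies. By Eq. (6), all levels at time 2 are at least $(1-\alpha)Y'-D$, so (R3) applies.

We claim that for $3\le l\le l_*$, all levels of $r_l$ lie in the interval of the code

$$(l,\ \sigma_{m+2}\cdots\sigma_{l-1}),$$

taken at strength $\alpha$ if $l\le C$ and at strength $0$ if $l=C+1$. By Eq. (6), it suffices to show that this code is emitted at time $l-1$. This is immediate for $l\le m+2$.

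Assume the claim up to a time $l$ with $m+2\le l<l_*$. All inputs from time 2 onward have the form required in Lemma 2, so $|r_{l-1}-\bar r|\le\eta$. The input $x_l$ differs from $(1-\alpha)t_ne+\alpha u_l$ by at most $2\delta$. Equations (5) and (6) give

$$|\hat v^i-v^i_l|\le\frac{2\|W_{\rm in}\|\delta+\|W_{\rm res}\|\eta}{\alpha}\le\frac\beta2 .$$

Thus (R4) reads the correct symbol $\sigma_l$ and emits the next code. This proves the claim.

At time $l_*$, the recorded word has length $l_*-m-2\ge k$, and either the control is off or $l_*=C_1$. Rule (R5) therefore applies, with $w=\sigma_{l_*-k}\cdots\sigma_{l_*-1}$. Since $|r_{l_*}-\bar r|\le\eta$, Eq. (5) places $r_{l_*+1}$ within $\eta_1$ of the first state of the path of $w$. As $a(w)=a$, this proves (c).

By (R5) and Sec. IV D, the outputs $y_{l_*},\dots,y_{l_*+T-1}$ are within $2\varepsilon'\le\varepsilon/2$ of $z_1(w),\dots,z_T(w)$. Lemma 1 then gives (d). The last statement of Theorem 1 follows from $m=1$ and the remark after Lemma 1. ∎

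### C. Failure of Full Forcing

At $\alpha=1$, the output is disconnected during the control, and the dimension of the target becomes an obstruction. Consider the quasiperiodic signal

$$u_l=e\sum_{j=1}^{N+1}\cos(\phi_j+l\nu_j),$$

where the phases are independent and uniform, and $\nu_1,\dots,\nu_{N+1},\pi$ are rationally independent. It is ergodic, satisfies (S1), and obeys a linear recurrence of order $2N+2$. If (ESP) holds and every node is driven, Theorem 1 predicts it to any accuracy with $C=2N+5$, for any $\alpha\in(0,1)$.

**Proposition 1.** *Let $\alpha=1$ and $\xi_l=0$. For every $C$ and $r_0$ there is $\varepsilon_0>0$ such that every measurable readout, with probability at least $\varepsilon_0$, makes an error above $\varepsilon_0$ within its first $2N+2$ predictions of this signal.*

*Proof.* The map $\phi\mapsto r_C$ is smooth, does not depend on the readout, and sends an $(N+1)$-torus to $\mathbb R^N$. Near a point of maximal rank, the constant rank theorem gives coordinates in which it does not depend on the last coordinate. Take two small disjoint closed boxes that are translates along this coordinate. Paired points of the boxes receive the same forecast.

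The numbers $\exp(\pm i\nu_j)$ are distinct, so a Vandermonde system recovers $\phi$ from $2N+2$ consecutive signal values. By compactness, the true futures of paired points differ by more than some $2\varepsilon_0>0$. Every readout therefore fails at one point of each pair. The failure set has at least the coordinate volume of one box, so its probability has a positive lower bound independent of the readout. Decreasing $\varepsilon_0$ completes the proof. ∎

## VI. Three-Node Approach for Chaotic Output

### A. Method

The stored loops of Sec. IV have the correct statistics but are periodic. We now replace them by chaotic dynamics.

Count the largest number of undisturbed output sequences of length $n$, starting in $V_a$, that are pairwise more than $\zeta$ apart. We call the lower exponential growth rate of this number the *output entropy at resolution $\zeta$*. It is a lower bound for the topological entropy of the closed loop.

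**Theorem 2.** *Let $N=M\ge3$ and let $W_{\rm in}$ be invertible, with $W_{\rm res}$ and $b$ arbitrary. Assume (S1) and (S2), and let $h_a$ be any number below the Kolmogorov–Sinai entropy of $P_a$. Then the conclusions of Theorem 1 hold without (ESP). In addition, the output entropy on $V_a$ is at least $h_a$, at a resolution $\zeta>0$ that depends only on the systems and the numbers $h_a$.*

The benchmarks of Ref. [7] have $M=3$, so the theorem uses three nodes for them. Since $\zeta$ does not shrink with $\varepsilon$, the chaos is visible on a fixed scale.

*Typical segments.* Katok's formula [14, Theorem 1.1] expresses the entropy of an ergodic measure as the small-radius limit of the lower growth rate of the number of Bowen balls needed to cover a set of measure $1/2$. Apply it to the shift on signal sequences, and fix $h_a'$ strictly between $h_a$ and the entropy. There is then $\zeta>0$ such that, for large $\ell$, every set of length-$\ell$ blocks of probability above $1/2$ contains at least $\exp(\ell h'_a)$ blocks that are pairwise more than $3\zeta$ apart. Here we use that a maximal separated set gives a cover, and that refining this cover to Bowen balls costs only a factor independent of $\ell$.

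By the ergodic theorem, we can choose such a family $\mathcal G_a$ in which the average of $\Phi$ inside each block is within $\varepsilon/4$ of $\langle\Phi\rangle_a$.

List all $n=|\mathcal G_a|^{p}$ concatenations of $p$ blocks in Gray code order, so that neighbors differ in one block. They have length $L=p\ell$. Divide $[0,1]$ into $2n-1$ intervals of equal length $\lambda$, and call the odd-numbered ones $I_1,\dots,I_n$. Let $\omega^a(s)$ equal the $j$th concatenation on $I_j$, and interpolate linearly in between. Every $\omega^a(s)$ then contains at least $p-1$ blocks of $\mathcal G_a$.

Choose also a continuous map $g:[0,1]\to[0,1]$ that equals $0$ on the first third of each $I_j$ and $1$ on its last third.

*Stored arcs.* Driving the reservoir from $0$ with $\omega^a(s)$ gives curves $R^a_j(s)$ for $0\le j\le L$. Driving it from $\bar r$ with $z_1(w),\dots,z_T(w)$ gives $T$ forecast points for each word.

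Approximate the curves uniformly by curves $\Gamma^a_j(s)$ that are polygonal in the coordinates $\operatorname{artanh}r$. Put their vertices and the forecast points in general position. Because $N\ge3$, we obtain disjoint simple arcs and distinct further points, none of which meets $0$. Let $\Omega$ be their union.

The law of $v_0$ has no atoms, so it gives positive mass to at most countably many lines. We choose all edge directions different from the directions of these lines.

Define $\Theta:\Omega\to\Omega$ by

$$\Gamma_j^a(s)\mapsto\Gamma^a_{j+1}(s)\quad(j<L),\qquad\Gamma^a_L(s)\mapsto\Gamma^a_0(g(s)).$$

It sends each forecast point to the next one, and the last one to $\Gamma_0^{a(w)}(0)$. By the Tietze extension theorem, a neighborhood of $\Omega$ has a continuous retraction $\pi$ onto $\Omega$.

Let $V_a$ be the closed $d$-neighborhood of the part of $\Omega$ with label $a$. On $V_a$ we prescribe the class $a$ and the output

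$$y(r)=X\big(r,\Theta\pi(r)\big),\qquad X(r,r')=W_{\rm in}^{-1}(\operatorname{artanh}r'-W_{\rm res}r-b).\tag{8}$$

### B. Results for the Three-Node Approach

*Storage.* We have $F(r,X(r,r'))=r'$. An input within $\delta_1=d/\|W_{\rm in}\|$ of (8) therefore leads to a state within $d$ of $\Theta\pi(r)$. This proves (a).

*Statistics.* As $d\to0$, uniform continuity shows that closed-loop orbits follow orbits of $\Theta$ uniformly for any fixed number of steps. Moreover, $X(R^a_{j-1}(s),R^a_j(s))=\omega^a_j(s)$. Hence the outputs during each cycle of $L+1$ steps follow some $\omega^a(s)$, apart from the return step. The error tends to zero with $d$ and with the approximation error of the arcs. In the same way, the forecast points reproduce the vectors $z_j(w)$.

All outputs on $V_a$ are bounded by a constant $U_1$ that depends only on the reservoir and $U$. The fraction of windows not contained in a block of $\mathcal G_a$ is $O(1/p+\kappa/\ell)$. Taking $p$ and $\ell$ large, and then the errors small, proves (b).

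*Switching and prediction.* By the choice of edge directions, every translate of $\operatorname{artanh}(\Omega\cup\{0\})$ is null for the law of $\alpha v_1$. Lemma 4 thus gives Eq. (4) with $r_1$ and $\Omega$ in place of $r^1_1$ and $\Lambda$.

In (R2), replace the condition $r^1\in Z$ by ${\rm dist}(r,\Omega\cup\{0\})\ge2d$. Sections V A and V B now apply with $m=1$, $\eta_1=d$, and $\max(U,U_1)$ in place of $U$. They give (c) and (d). Appendix A supplies the attention layer.

*Entropy.* Call a curve in the $d$-neighborhood of $\Gamma_0^a$ *full* if the parameter $s$ of its retraction covers $[\lambda/6,1-\lambda/6]$. The arc $\Gamma^a_0$ itself is full.

For each $j$, a full curve has a subcurve whose parameter stays in the middle two thirds of $I_j$ and runs from one end of that range to the other. For small errors, all points of this subcurve produce the $j$th concatenation to accuracy $\zeta$. After $L+1$ steps, its endpoints have parameters within $\lambda/6$ of $0$ and $1$, so its image is full again.

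By induction, every sequence of $i$ concatenations is produced by some orbit. Different sequences give outputs more than $3\zeta-2\zeta=\zeta$ apart. There are at least $\exp(iLh_a')$ such outputs of length $i(L+1)$. The output entropy is therefore at least $Lh'_a/(L+1)$, which exceeds $h_a$ for large $L$. ∎

### C. Weak Control Without Saturation

The codes of Sec. V saturate the nodes. For weak control this can be avoided.

**Proposition 2.** *In Theorem 2, for each sufficiently small single value of $\alpha$, the layer can instead be chosen so that (c) and (d) hold with $C=l_*=k+2$, where $k$ comes from Lemma 1. On the success event, all outputs and pre-activations are then bounded by a constant that depends only on the reservoir and $U$.*

*Proof.* Fix a unit cube of pre-activations, separated from $0$ and from all pre-activations produced by inputs of size at most $\max(U,U_1)+2$. Assign distinct interior points $c$ of this cube to the codes $(l,w)$, where $2\le l\le k+2$ and $w$ has length $l-2$. Start the forecast of each word $w$ from $\tanh c(k+2,w)$ instead of $\bar r$. None of these choices depends on $\alpha$.

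Emit a code by the output

$$y=W_{\rm in}^{-1}(c-W_{\rm res}r-b)/(1-\alpha),$$

which is uniformly bounded for $\alpha\le1/2$. The next pre-activation is $c+\alpha v_l$, up to an error of $2\|W_{\rm in}\|\delta$. For small $\alpha$ and then small $\delta$, these values lie in disjoint boxes inside the cube, and they reveal $v_l$ to accuracy $\beta/2$.

On detection, emit $(2,\emptyset)$, and then append symbols as in (R4). At time $k+2$, output $X(r,R)$, where $R$ is the first forecast point of the recorded word. This output differs from the stored one by $O(\alpha)$ and moves the state to $R$. Choosing $d$ and $\delta$ after $\alpha$, we complete the proof as before. ∎

## VII. Conclusion

We proved that a fixed reservoir of any size can store, predict and switch between arbitrarily many ergodic systems with one attention layer. Apart from the absence of atoms, the conditions on the systems are necessary for any reservoir method. Three nodes suffice for chaotic output when the signals have three components. The large reservoir and strong control used in Ref. [7] are therefore not requirements of the architecture once the hidden width is free.

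The cost moves to the attention layer and to precision. The width in Theorem 1 is bounded by Eq. (9) below. For chaotic systems the table generally grows exponentially with $T$, and the tolerated disturbance shrinks accordingly. During the control, the output carries codes rather than forecasts. One layer serves a prescribed finite range of control strengths and times, and we make no claim about other initial states than those in Theorem 1.

Future work could determine whether training with $\alpha<1$ finds such solutions, and how reservoir size is best traded against width and noise tolerance.

## VIII. Appendix

### A. Attention Layer

For Theorem 1, only the first column of $W_{\rm att}$ is nonzero:

$$y(r)=r^1\sum_{i=1}^\mu f_i(r^i).$$

Each $f_i:[-1,1]\to\mathbb R^M$ is prescribed on finitely many disjoint closed intervals and is extended piecewise linearly. For $i\ge2$, put $f_i=0$ where $q^i\le2D$. For small $d$, these terms then vanish on the domains of (R1) and (R2).

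*Rule (R1).* Let $S$ be the number of words of length $k+B$, which also bounds the number of words of each smaller length. Let $\tau$ be the number of steps after which all paths stay within $d$ of their loops. By (ESP), $\tau=O(\log(1/d))$ as $d\to0$.

The closed $d$-neighborhood of $\Lambda$ therefore has at most $KL+S\tau$ components, each of length $O(d\log(1/d))$. Each component belongs to one class of Lemma 3 and is bounded away from $0$. On a component with midpoint $s_0$ and next input $o$, put

$$f_1(s)=o\,\frac{2s_0-s}{s_0^2},\qquad\text{so that}\qquad s f_1(s)=o\Big(1-\frac{(s-s_0)^2}{s_0^2}\Big).$$

The error is $O(d^2\log^2(1/d))$, which is below $\delta_1/2=d/(4G')$ for small $d$. For the class scores, use on this component the constant ${\rm sign}(s_0)$ times the unit vector of its label.

*Rule (R2).* On $Z$, put $f_1(s)={\rm sign}(s)\,Y'e/(2d)$. The set $Z$ has at most $KL+S\tau+2$ components.

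*Rules (R3)–(R5).* The value of each single node $i\le\mu$ determines $\alpha$, the code and the digit $\sigma^i$. Where a symbol is read, put

$$f_1=(Y+\Delta n'(l,w)+\Delta\sigma^1)\,e,\qquad f_i=\Delta Q^{i-1}\sigma^i e\quad(i\ge2).$$

By Eq. (7), the sum is the required output. On the other code intervals and on $J_\infty$, let $f_1$ be the required constant and let the other $f_i$ vanish. On all these intervals, $1-r^1$ is exponentially small in $Y$, while the sum is $O(Y)$. The factor $r^1$ thus causes an error below $\delta$ for large $Y$.

A continuous piecewise linear function on $[-1,1]$ with $j$ breakpoints needs at most $j+1$ ReLU units. There are at most $C_1S$ codes, so

$$H=O\big(KL+S\tau+M|A|C_1QS\big)\tag{9}$$

with an absolute constant.

In Sec. VI, the prescribed outputs and class scores form a continuous function $y(r)$ on a compact set that excludes $0$. Networks with one hidden ReLU layer approximate continuous functions uniformly on compact sets [16]. Approximating the matrix $y(r)r^\top/(r^\top r)$ gives an attention layer with output error at most $\delta$.

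### B. Leaving the Stored Trajectories

**Lemma 4.** *Let $\nu$ be a probability measure on $\mathbb R^n$, and let $\Sigma$ be a compact set all of whose translates are $\nu$-null. Write $\Sigma_d$ for its closed $d$-neighborhood. Then $\nu(c+\Sigma_d)\to0$ as $d\to0$, uniformly for $c$ in bounded sets.*

*Proof.* Otherwise there are $c_j\to c$, $d_j\to0$ and $p_0>0$ with $\nu(c_j+\Sigma_{d_j})\ge p_0$. Then $\nu(c+\Sigma_d)\ge p_0$ for every $d>0$. Letting $d\to0$ gives $\nu(c+\Sigma)\ge p_0$, a contradiction. ∎

We apply the lemma in pre-activation coordinates. This is allowed because $\operatorname{artanh}$ is Lipschitz near any compact subset of the open cube.

## References

[1] H. Jaeger, GMD Technical Report 148 (2001).

[2] Z. Lu and D. S. Bassett, Chaos **30**, 063133 (2020).

[3] A. Flynn, V. A. Tsachouridis, and A. Amann, Chaos **31**, 013125 (2021).

[4] L.-W. Kong, G. A. Brewer, and Y.-C. Lai, Nat. Commun. **15**, 4840 (2024).

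[5] L.-W. Kong and Y.-C. Lai, "Basin geometry and reliable recall of dynamical memories in reservoir computing," arXiv:2609.01914.

[6] F. Martinuzzi and H. Kantz, "Storage and selection of multiple chaotic attractors in minimal reservoir computers," arXiv:2603.15155.

[7] F. Köster, K. Kanno, and A. Uchida, "Attention-enhanced reservoir computing as a multiple dynamical system approximator," arXiv:2505.05852.

[8] A. Hart, J. Hook, and J. Dawes, Neural Netw. **128**, 234 (2020).

[9] L. Grigoryeva, A. Hart, and J.-P. Ortega, "Learning strange attractors with reservoir systems," arXiv:2108.05024.

[10] K. Barański, Y. Gutman, and A. Śpiewak, arXiv:1811.05959 and arXiv:2401.15712.

[11] T. Jooma Abbajee, K. D. Anderson, M. Bhamjee, and M. V. Visaya, "Error bounds and periodic-point approximation in autonomous echo state networks," arXiv:2611.35155.

[12] W. Maass, P. Joshi, and E. D. Sontag, PLoS Comput. Biol. **3**, e165 (2007).

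[13] E. N. Lorenz, J. Atmos. Sci. **26**, 636 (1969).

[14] A. Katok, Publ. Math. IHÉS **51**, 137 (1980).

[15] I. B. Yildiz, H. Jaeger, and S. J. Kiebel, Neural Netw. **35**, 1 (2012).

[16] M. Leshno, V. Y. Lin, A. Pinkus, and S. Schocken, Neural Netw. **6**, 861 (1993).
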